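\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[WIDE approach to critical and supercritical waves]{The Weighted Inertia-Dissipation-Energy approach to doubly nonlinear wave equations of critical and supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Weighted Inertia-Dissipation-Energy (WIDE) functionals of the equation $u_{tt}+\partial G(u_t)-\Delta u+F'(u)\ni0$, where $G$ is convex with growth $p$ and $F$ has growth $r$. Their minimizers were known to converge to a solution, up to subsequences, if $2\le p<4$ and $r\le p$, in dimension two or three. We prove strong convergence on every bounded open set, in every dimension, whenever $2(r-1)\le(p-1)\max\{r,2^*\}$. For $p\ge3$ this allows every $r$. On the three-dimensional torus and on boxes we also cover all $r\le6$ for every $p$. For pure powers on these domains, only the exponents that are supercritical for both the energy and the damping remain open. The time interval may be infinite, $G$ may be nonsmooth, and $F$ may be nonconvex. The proofs use a joint inner and outer variation, a nonlinear multiplier, and a Strichartz estimate without loss for waves with superlinear damping.
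\end{abstract}

\maketitle

\section{Introduction}

De~Giorgi \cite{DG} conjectured that solutions of the semilinear wave equation can be obtained as limits of minimizers of convex functionals of the whole trajectory, weighted in time by $\e^{-t/\eps}$. Convergence along subsequences was proved by Stefanelli \cite{St} on bounded time intervals and by Serra \& Tilli \cite{ST12} on the half-line. The method was later extended to linear damping \cite{LS,ST16}, to forcing terms \cite{TT}, and to dynamic plasticity \cite{DS}.

This paper concerns the \emph{doubly nonlinear} wave equation
\begin{equation}\label{eq:wave}
u_{tt}+\partial G(u_t)-\Delta u+f(u)\ni0\quad\text{in }(0,T)\times\Omega,\qquad f=F',
\end{equation}
and its \emph{Weighted Inertia-Dissipation-Energy} (WIDE) functionals
\[
I_\eps(u)=\int_0^T\!\!\int_\Omega\e^{-t/\eps}\Big(\frac{\eps^2}{2}|u_{tt}|^2+\eps G(u_t)+\frac12|\nabla u|^2+F(u)\Big)\d x\d t .
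\]
A constant density in front of $u_{tt}$ can be removed by rescaling time. The model case is
\begin{equation}\label{eq:model}
u_{tt}+|u_t|^{p-2}u_t-\Delta u+|u|^{r-2}u=0.
\end{equation}
Akagi, B\"ogelein, Marveggio \& Stefanelli \cite[Theorem 1]{ABMS} showed that, in the \emph{causal limit} $\eps\to0$, the minimizers of $I_\eps$ converge weakly along subsequences to a solution of \eqref{eq:wave}. They assume that $\Omega$ is a bounded Lipschitz domain in dimension $d\in\{2,3\}$, that $T<\infty$, that $F$ is convex and $G$ is twice differentiable, and that
\[
2\le p<4,\qquad r\le p .
\]
We know of no later enlargement of this range.

Our main result is {\bf Theorem \ref{thm:main}}. It holds for $T\le\infty$, nonsmooth $G$, and nonconvex $F$, and it gives strong convergence and the energy identity. For \eqref{eq:model} it covers
\begin{itemize}
\item[(a)] every $r$ if $p\ge3$, on any bounded open set in any dimension, together with an explicit range of $r$ if $p<3$;
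\item[(b)] all $(p,r)$ with $r\le6$ or $r(3-p)\le2$, on the three-dimensional torus and on boxes.
\end{itemize}
Case (b) is the whole range suggested by scaling, both critical lines included. We do not settle the remaining exponents. There we prove only that the limit solves a relaxed problem, see Remark \ref{rem:open}.

The main obstacle is to identify the weak limit of the damping term. For this one must show that the limit loses no energy other than through the damping. This is {\bf Theorem \ref{thm:energy}}, which does not depend on the approximation scheme.

The same obstacle limits the existence theory for \eqref{eq:model}, whatever the method. Let us recall this theory for $d=3$. Lions \& Strauss \cite{LSt} treated $r\le p$ by monotonicity, and Feireisl \cite{Fe} reached $(r-1)p'<6$. Todorova \& Yordanov \cite{TY} gained integrability by testing the equation with a power of $u$. With this multiplier, Liu, Meng, Han \& Zhang \cite{LMHZ} proved well-posedness for $2<p\le6$ and $r\le\min\{6,3p-2\}$, and singled out the triangle $2<p<8/3$, $3p-2<r\le6$ as open. On the torus, Liu, Meng \& Zhang \cite{LMZ} covered the part $p\le12/5$, $r\le10-2p$ of it. For supercritical source terms under strong damping see \cite{Guo}. As regards existence and the energy identity, (b) fills the whole triangle on the torus, and (a) removes every bound on $r$ once $p\ge3$. To our knowledge these two statements are new also as existence results.

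Several tools are borrowed. The estimate by time reparametrization and the approximate energy in \eqref{eq:main} are due to Serra \& Tilli \cite{ST12,ST16}; we adapt them to nonsmooth dissipation by a minimax argument. The multiplier in Lemma \ref{lem:mult} is that of \cite{TY,LMHZ}. The added observation is that the potential term, which is only bounded from below in \cite{LMHZ}, yields exactly the integrability needed in the supercritical range. For (b) we prove a Strichartz estimate in which the forcing is only in $L^{p'}$, the missing integrability being compensated by $u_t\in L^p$ (Lemma \ref{lem:str}). We apply it on frequency-dependent time intervals, a device familiar from \cite{BC}, and remove the commutator in the energy balance as in \cite{CET}. For $r=6$, concentration is excluded by the dilation identity of Shatah \& Struwe \cite{SS}. Weak solutions of the undamped quintic equation under energy inequalities are studied in \cite{MP}.

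The paper is organized as follows. Section \ref{sec:ass} contains the assumptions and the statements. In Section \ref{sec:prel} we prove the energy identity on general domains. Section \ref{sec:EL} treats the minimizers and their a priori estimates, and Section \ref{sec:causal} the causal limit. The energy identity in case (b) is proved in Section \ref{sec:disp}.

\section{Assumptions and main results}\label{sec:ass}

Let $d\ge1$ and $T\in(0,\infty]$. Either $\Omega\subset\R^d$ is open and bounded and $X=H^1_0(\Omega)$, or $\Omega$ is a flat torus $\T^d=\prod_i\R/l_i\mathbb Z$ and $X=H^1(\Omega)$. We set $H=L^2(\Omega)$ with norm $\|\cdot\|$, $\la a,b\ra=\int_\Omega ab\d x$, and $Q_S=(0,S)\times\Omega$. The Sobolev exponent is $2^*=2d/(d-2)$ if $d\ge3$, and $2^*=\infty$ otherwise. A prime on a trajectory denotes the time derivative, and $p'$ is the exponent conjugate to $p$.

Throughout, $p,r\in[2,\infty)$ and the following hold.
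\begin{itemize}
\item[(G)] $G:\R\to\R$ is convex and $0=G(0)\le G(v)\le C(1+|v|^p)$. If $p>2$, then also $G(v)\ge|v|^p/C-C$.
\item[(F)] $F\in C^1(\R)$, $F\ge0$, and $f=F'$ satisfies $|f(s)|\le C(1+|s|^{r-1})$. If $r>2$, then also $sf(s)\ge|s|^r/C-C$.
\end{itemize}
Thus the case $p=2$ contains every dissipation of at most quadratic growth, such as dry friction $G(v)=|v|$. Let $G^*\ge0$ be the convex conjugate of $G$. For $\xi\in\partial G(v)$ and $s\in\R$ we have
\begin{gather}
\xi v=G(v)+G^*(\xi)\ge0,\qquad |\xi|^{p'}+\xi v\le C(1+|v|^p)\le C(1+v^2+G(v)),\label{eq:G}\\
|f(s)|^{r'}+F(s)\le C(1+|s|^r)\le C(1+s^2+F(s)).\label{eq:F}
\end{gather}
On $H$ we define
\[
\psi(w)=\int_\Omega G(w)\d x,\qquad \phi(w)=\int_\Omega\Big(\frac12|\nabla w|^2+F(w)\Big)\d x,
\]
with $\phi=\infty$ outside $X$. Both functionals are lower semicontinuous.

We take data of finite energy, $u_0\in X\cap L^r(\Omega)$ and $u_1\in H$, and choose $u_{1\eps}\in X\cap L^p(\Omega)\cap L^r(\Omega)$ with
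\begin{equation}\label{eq:data}
u_{1\eps}\to u_1\ \text{ in }H,\qquad \eps\big(\|u_{1\eps}\|_X+\|u_{1\eps}\|_{L^r}+\|u_{1\eps}\|_{L^p}^p\big)\to0 .
\end{equation}
This is possible by density. If $u_1\in X\cap L^p\cap L^r$, one may take $u_{1\eps}=u_1$. The functional
\[
I_\eps(u)=\int_0^T\e^{-t/\eps}\Big(\frac{\eps^2}2\|u''\|^2+\eps\psi(u')+\phi(u)\Big)\d t
\]
is minimized among all $u\in H^2_{\rm loc}([0,T);H)$ with $u(0)=u_0$ and $u'(0)=u_{1\eps}$. The weak form of its Euler-Lagrange problem is $\xi\in\partial G(u')$ a.e.\ and
\begin{equation}\label{eq:EL}
\begin{split}
\mathcal A(\varphi):=\int_0^T\Big(&\la u'',\eps^2\varphi''+2\eps\varphi'+\varphi\ra+\la\xi,\eps\varphi'+\varphi\ra\\
&+\la\nabla u,\nabla\varphi\ra+\la f(u),\varphi\ra\Big)\d t=0
\end{split}
\end{equation}
for all $\varphi\in\mathcal D$. Here $\mathcal D$ is the span of the products $\theta(t)w(x)$, where $w\in X\cap L^\infty(\Omega)$ and $\theta$ is smooth with compact support in $(0,T]\cap\R$. For $T<\infty$ this includes the natural final conditions.

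We call $(u,\xi)$ a \emph{finite-energy pair} if, for all finite $S\le T$,
\[
u\in W^{1,\infty}(0,S;H)\cap L^\infty(0,S;X\cap L^r(\Omega)),\quad u'\in L^p(Q_S),\quad\xi\in L^{p'}(Q_S),
\]
if $u(0)=u_0$, and if
\begin{equation}\label{eq:weak}
\int_0^T\big(-\la u',\varphi'\ra+\la\nabla u,\nabla\varphi\ra+\la f(u)+\xi,\varphi\ra\big)\d t=\la u_1,\varphi(0)\ra
\end{equation}
for all $\varphi=\theta w$ with $\theta\in C_c^\infty([0,T))$ and $w\in X\cap L^\infty(\Omega)$. Then $(u,u')$ is weakly continuous in $X\times H$ and $u'(0)=u_1$. We write
\[
E(t)=\frac12\|u'(t)\|^2+\phi(u(t)),\qquad E_0=\frac12\|u_1\|^2+\phi(u_0).
\]
A finite-energy pair is a \emph{solution} of \eqref{eq:wave} if $\xi\in\partial G(u')$ a.e. We identify $\xi$ under either of two conditions.
\begin{itemize}
\item[(A)] $2(r-1)\le(p-1)\max\{r,2^*\}$.
\item[(B)] $d=3$, $r\le6$, and $f\in C^1(\R)$ with $|f'(s)|\le C(1+|s|^{r-2})$. If $r=6$, then also $sf(s)-4F(s)\ge-C$. Moreover, either $\Omega=\T^3$, or $\Omega$ is a product of three intervals and $F$ is even.
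\end{itemize}

\begin{theorem}[WIDE variational approach]\label{thm:main}
Assume {\rm(G)}, {\rm(F)}, and \eqref{eq:data}.
\begin{itemize}
\item[i)] The functional $I_\eps$ has a minimizer, which is unique if $F$ is convex. For every minimizer $u_\eps$ there is a measurable $\xi_\eps\in\partial G(u_\eps')$ such that \eqref{eq:EL} holds.
\item[ii)] These $\xi_\eps$ can be chosen so that every sequence $\eps\to0$ has a subsequence along which, for all finite $S\le T$,
\begin{gather*}
u_\eps\to u\ \text{ strongly in }C([0,S];H)\text{ and weakly in }L^2(0,S;X),\\
(u_\eps',\xi_\eps)\to(u',\xi)\ \text{ weakly in }L^p(Q_S)\times L^{p'}(Q_S).
\end{gather*}
The limit $(u,\xi)$ is a finite-energy pair, and
\begin{equation}\label{eq:EDI}
E(t)+\int_{Q_t}\big(G(u')+G^*(\xi)\big)\le E_0\qquad\text{for all }t\in[0,T).
\end{equation}
\item[iii)] If {\rm(A)} or {\rm(B)} holds, then $(u,\xi)$ is a solution of \eqref{eq:wave}. Moreover, $(u,u')\in C([0,T);X\times H)$,
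\begin{equation}\label{eq:EI}
E(t)+\int_0^t\la\xi,u'\ra\d s=E_0\qquad\text{for all }t\in[0,T),
\end{equation}
and $u_\eps\to u$ strongly in $H^1(0,S;H)\cap L^2(0,S;X)$ for all finite $S\le T$.
\end{itemize}
\end{theorem}

Condition (A) holds whenever $r\le p$, so the setting of \cite{ABMS} is included. The fourth-order time regularity of $u_\eps$ obtained there for twice differentiable $G$ is neither used nor extended here. If the solution is unique, as in the setting of \cite{LMHZ}, the whole family $u_\eps$ converges.

For pure powers we apply the theorem with the exponents $\max\{p,2\}$ and $\max\{r,2\}$, and obtain the following.

\begin{corollary}[Power nonlinearities]\label{cor}
Let $G(v)=|v|^p/p$ and $F(s)=|s|^r/r$ with $p\ge1$ and $r>1$. The conclusions of Theorem {\rm\ref{thm:main}.iii} hold in each of the following cases:
\begin{itemize}
\item[i)] $p\ge3$ or $d\le2$, with $r$ and $\Omega$ arbitrary;
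\item[ii)] $2\le p<3$, $d\ge3$, $\Omega$ is arbitrary, and $r\le\max\big\{\frac2{3-p},\,1+\frac{(p-1)d}{d-2}\big\}$;
\item[iii)] $\Omega$ is $\T^3$ or a three-dimensional box, and $r\le6$ or $r(3-p)\le2$.
\end{itemize}
\end{corollary}

Theorem \ref{thm:main}.iii rests on the next result, in which no relation between $\xi$ and $u'$ is assumed.

\begin{theorem}[Energy identity]\label{thm:energy}
Assume {\rm(F)} and let $(u,\xi)$ be a finite-energy pair. Suppose that {\rm(A)} holds, or that {\rm(B)} holds and
\begin{equation}\label{eq:ineq}
E(t)+\int_0^t\la\xi,u'\ra\d s\le E_0\qquad\text{for all }t\in[0,T).
\end{equation}
Then $(u,u')\in C([0,T);X\times H)$ and \eqref{eq:EI} holds.
\end{theorem}

\begin{remark}[What remains open]\label{rem:open}
If $u$ solves \eqref{eq:model} with $r>2$, then $\lambda^{2/(r-2)}u(\lambda t,\lambda x)$ solves the same equation with the damping multiplied by $\lambda^{(r(3-p)-2)/(r-2)}$. For $r>2^*$ and $r(3-p)>2$, the small scales are therefore formally governed by the undamped energy-supercritical equation. For that equation, energy conservation of weak solutions is open as far as we know, and smooth solutions can blow up if $d\ge4$ and $r$ is large \cite{SWZ}. In this doubly supercritical region we prove Theorem \ref{thm:main}.i-ii, and we neither prove nor disprove that $\xi\in\partial G(u')$. We also leave open the extension of (B) to general domains and to $d\ge4$.
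\end{remark}

\section{Preliminary materials}\label{sec:prel}

In this section $(u,\xi)$ is a finite-energy pair and $S<T$. Fix a nonnegative $\varrho\in C_c^\infty(0,1)$ with unit integral, and write $y^\delta(t)=\int\varrho(s)y(t+\delta s)\d s$. With $h=-f(u)-\xi$, equation \eqref{eq:weak} gives, for small $\delta$ and $t\in[0,S]$,
\begin{equation}\label{eq:moll}
\la(u^\delta)'',w\ra+\la\nabla u^\delta,\nabla w\ra=\la h^\delta,w\ra\qquad\text{for all }w\in X\cap L^\infty(\Omega).
\end{equation}
The first lemma is classical, see \cite{LSt}.

\begin{lemma}[Chain rule]\label{lem:chain}
If $f(u)\in L^{p'}(Q_S)$ for all $S<T$, then the conclusions of Theorem {\rm\ref{thm:energy}} hold.
\end{lemma}

\begin{proof}
By truncation, \eqref{eq:moll} extends to $w\in X\cap L^p(\Omega)$. Hence $y=u^\delta$ satisfies
\[
\frac12\Big[\|y'\|^2+\|\nabla y\|^2\Big]_s^t=\int_s^t\la h^\delta,y'\ra ,
\]
and $y=u^\delta-u^{\tilde\delta}$ satisfies the same identity with $h^\delta-h^{\tilde\delta}$ in place of $h^\delta$. Averaging the latter in $s$ shows that $(u^\delta,(u^\delta)')$ is Cauchy in $C([0,S];X\times H)$. So $(u,u')$ is continuous and the identity passes to the limit. Since $f(u)u'\in L^1(Q_S)$, the chain rule in time for a.e.\ $x$ gives $\int_0^t\la f(u),u'\ra=\int_\Omega(F(u(t))-F(u_0))$. This proves \eqref{eq:EI}.
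\end{proof}

\begin{lemma}[Higher integrability]\label{lem:mult}
Let $d\ge3$, $r>2$, and $m=\max\{r,2^*\}$. Then
\[
u\in L^\nu(Q_S),\qquad \nu=\min\{mp/2,\ (m-1)p'\}.
\]
\end{lemma}

\begin{proof}
We know that $u\in L^\infty(0,S;L^m(\Omega))$, so we may assume $\alpha:=\nu-m>0$. This forces $p>2$. The definition of $\nu$ gives
\begin{equation}\label{eq:exp}
\frac{\alpha p}{p-2}\le\nu,\qquad(\alpha+1)p\le\nu,\qquad2(\alpha+1)\le m .
\end{equation}
The first two inequalities restate $\nu\le mp/2$ and $\nu\le(m-1)p'$. The third follows from $1=1/p+1/p'\le(m/2+m-1)/\nu$.

For $k\ge1$ let $z=\min\{|u|,k\}$ and $\beta=z^{\alpha+1}\operatorname{sign}u$. Let $\theta\in C_c^\infty(0,S)$ with $0\le\theta\le1$ and $\int|\theta'|\le2$. We test \eqref{eq:moll} with $\theta\beta$, integrate by parts in time, and let $\delta\to0$. This yields
\begin{equation}\label{eq:test}
\begin{split}
&\int_{Q_S}\theta\big((\alpha+1)z^\alpha|\nabla z|^2+f(u)\beta\big)\\
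&\qquad\le\int_{Q_S}\theta\big((\alpha+1)z^\alpha|u'|^2+|\xi|z^{\alpha+1}\big)+2\sup_t\|u'\|\,\|z^{\alpha+1}\|.
\end{split}
\end{equation}
Below, constants do not depend on $k$ or $\theta$. By (F) we have $f(u)\beta\ge cz^{\alpha+r}-C$ with $c>0$. If $m=2^*$, the H\"older and Sobolev inequalities give
\[
\int_\Omega z^\nu\le\|z^{(\alpha+2)/2}\|_{L^m}^2\|z\|_{L^m}^{m-2}\le C\int_\Omega z^\alpha|\nabla z|^2+C,
\]
where we used $\alpha+2\le m$. So for both values of $m$ the left side of \eqref{eq:test} is at least $c\int\theta z^\nu-C$. By \eqref{eq:exp} and Young's inequality, the right side is at most
\[
\frac c2\int_{Q_S}\theta z^\nu+C\int_{Q_S}\big(1+|u'|^p+|\xi|^{p'}\big)+C .
\]
Since $z$ is bounded, the first term can be absorbed. It remains to let $\theta\uparrow1$ and $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy} under {\rm(A)}]
If $d\le2$ or $r=2$, then $f(u)\in L^\infty(0,S;H)\subset L^{p'}(Q_S)$. Otherwise, (A) says that $(r-1)p'\le mp/2$, while $(r-1)p'\le(m-1)p'$ always holds. Hence $(r-1)p'\le\nu$, and Lemma \ref{lem:mult} gives $f(u)\in L^{p'}(Q_S)$. In both cases Lemma \ref{lem:chain} applies.
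\end{proof}

\section{Existence of solutions to the Euler-Lagrange problem}\label{sec:EL}

\subsection{Minimization of the WIDE functional}

The trajectory $u_0+tu_{1\eps}$ is admissible. Since $\phi$ is continuous and of polynomial growth on $X\cap L^r(\Omega)$, \eqref{eq:data} gives
\begin{equation}\label{eq:upper}
\frac1\eps\inf I_\eps\le\eps\psi(u_{1\eps})+\int_0^\infty\e^{-s}\phi(u_0+s\eps u_{1\eps})\d s\to\phi(u_0).
\end{equation}
A minimizing sequence is bounded in $H^2(0,S;H)\cap L^2(0,S;X)$ for all finite $S\le T$, so a subsequence converges weakly in these spaces and almost everywhere. The limit is a minimizer, by Fatou's lemma for the term with $F$ and by convexity for the others. If $F$ is convex, strict convexity in $u''$ and the initial conditions give uniqueness.

For the rest of this section $u=u_\eps$ is any minimizer. We set
\begin{gather*}
K=\frac12\|u'\|^2,\qquad L=\frac{\eps^2}2\|u''\|^2+\eps\psi(u')+\phi(u),\\
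\cH(t)=\frac1\eps\int_t^T\e^{-(s-t)/\eps}L(s)\d s ,
\end{gather*}
so that $\eps\cH'=\cH-L$ and $\eps\cH(0)=I_\eps(u)$. By \eqref{eq:G}--\eqref{eq:F}, $u'\in L^p(Q_S)$ and $u\in L^r(Q_S)$ for finite $S\le T$. For $\xi\in\partial G(u')$ we put
\[
D=\la\xi,u'\ra+2\eps\|u''\|^2\ge0.
\]

\subsection{Inner and outer variations}

As $G$ need not be differentiable, we have to make sure that the equation and the energy estimate hold with the same $\xi$. Let $\mathcal Z$ be the cone of Lipschitz functions $\zeta\ge0$ with compact support in $(0,T]\cap\R$.

\begin{lemma}\label{lem:var}
There is a measurable $\xi\in\partial G(u')$ such that \eqref{eq:EL} holds and
\begin{equation}\label{eq:inner}
\mathcal B(\zeta):=\int_0^T\big(\zeta(K'+\cH'+D)+\eps\zeta'K'\big)\d t\le0\qquad\text{for all }\zeta\in\mathcal Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\varphi,\zeta)\in\mathcal D\times\mathcal Z$ and $\delta>0$. Define
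\[
\tau(t)=\int_0^t\e^{s/\eps}\zeta(s)\d s,\qquad\sigma(t)=t+\delta\tau(t),\qquad y=u+\delta\e^{t/\eps}\varphi .
\]
Since $\sigma(t)\ge t$, with equality near $0$, the trajectory $y\circ\sigma^{-1}$ is defined on $[0,T)$ and is admissible. We change variables and, if $T<\infty$, enlarge the interval of integration. Minimality gives
\[
I_\eps(u)\le\int_0^T\e^{-\sigma/\eps}\sigma'\bigg(\frac{\eps^2}2\Big\|\frac{y''}{(\sigma')^2}-\frac{\sigma''y'}{(\sigma')^3}\Big\|^2+\eps\psi\Big(\frac{y'}{\sigma'}\Big)+\phi(y)\bigg)\d t,
\]
with equality at $\delta=0$. Hence the right derivative at $\delta=0$ is nonnegative. It can be computed under the integral, by \eqref{eq:G}--\eqref{eq:F} and because $\tau$ is bounded. By Fubini's theorem, the weight contributes
\[
\int_0^T\e^{-t/\eps}(\tau'-\tau/\eps)L\d t=\int_0^T\zeta(L-\cH)\d t=-\eps\int_0^T\zeta\cH'\d t .
\]
The inertial term contributes
\[
\int_0^T\Big(\la u'',\eps^2\varphi''+2\eps\varphi'+\varphi\ra-2\eps^2\zeta\|u''\|^2-(\eps^2\zeta'+\eps\zeta)K'\Big)\d t,
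\]
and the term with $\phi$ contributes $\int_0^T(\la\nabla u,\nabla\varphi\ra+\la f(u),\varphi\ra)\d t$. The dissipation contributes
\[
\max_{\xi\in\Xi}\int_0^T\la\xi,\eps\varphi'+\varphi-\eps\zeta u'\ra\d t,
\]
where $\Xi$ is the set of measurable selections of $\partial G(u')$. Altogether,
\[
\max_{\xi\in\Xi}\big(\mathcal A(\varphi)-\eps\mathcal B(\zeta)\big)\ge0\qquad\text{for all }(\varphi,\zeta)\in\mathcal D\times\mathcal Z.
\]

Write $\xi=(1-\vartheta)G'_-(u')+\vartheta G'_+(u')$, where $G'_\pm$ are the one-sided derivatives and $\vartheta$ ranges over the weakly$^*$ compact convex set $\{0\le\vartheta\le1\}\subset L^\infty$. The expression $\mathcal A(\varphi)-\eps\mathcal B(\zeta)$ is affine and weakly$^*$ continuous in $\vartheta$, and linear in $(\varphi,\zeta)$. For such a function on the product of a compact convex set and a convex set, $\max\inf=\inf\max$ by the minimax theorem \cite{Fan}. Thus a single $\xi$ makes the expression nonnegative for all $(\varphi,\zeta)$. The choices $(\pm\varphi,0)$ and $(0,\zeta)$ give the claim.
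\end{proof}

This proves Theorem \ref{thm:main}.i. From now on $\xi=\xi_\eps$ is given by Lemma \ref{lem:var}, and $o(1)$ refers to $\eps\to0$.

\subsection{The initial layer}

By \eqref{eq:upper}, $\cH(0)=\int_0^{T/\eps}\e^{-s}L(\eps s)\d s\le\phi(u_0)+o(1)$. In particular $\eps\int_0^{\eps s}\|u''\|^2$ is bounded for each fixed $s$. So $u'$ is bounded in $H$ on $[0,\eps s]$, and $u(\eps s)\to u_0$ in $H$. Lower semicontinuity gives $\liminf\phi(u(\eps s))\ge\phi(u_0)$. By Fatou's lemma, the term with $\phi$ alone exhausts the upper bound for $\cH(0)$. Therefore
\[
\int_0^\eps\big(\eps\|u''\|^2+\psi(u')\big)\d t\to0,\qquad\sup_{t\le\eps}\|u'(t)-u_1\|\to0 .
\]
Moreover, $\e^{-s}\cH(\eps s)=\cH(0)-\int_0^s\e^{-\tilde s}L(\eps\tilde s)\d\tilde s$. Hence $\cH(\eps s)$ is uniformly bounded for $s\in[0,1]$, and $\limsup\cH(\eps s)\le\phi(u_0)$. Together with \eqref{eq:G} we obtain
\begin{equation}\label{eq:layer}
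\begin{gathered}
\int_0^\eps D\d t\to0,\qquad\sup_{t\le\eps}\Big|K(t)-\frac12\|u_1\|^2\Big|\to0,\\
\limsup_{\eps\to0}\frac2\eps\int_{\eps/2}^\eps(K+\cH)\d t\le E_0 .
\end{gathered}
\end{equation}

\subsection{A priori estimates}

Let $k_\eps(s)=\eps^{-2}s\,\e^{-s/\eps}$. We claim that, uniformly in finite $S\in[\eps,T]$,
\begin{equation}\label{eq:main}
K(S)+\int_S^Tk_\eps(t-S)L(t)\d t+\int_0^SD\d t\le E_0+o(1).
\end{equation}
Let $\zeta$ vanish on $[0,\eps/2]$, be affine on $[\eps/2,\eps]$, equal $1$ on $[\eps,S]$, and equal $\e^{-(t-S)/\eps}$ for $t\ge S$. Suppose first that $T<\infty$, so that $\zeta\in\mathcal Z$ and $\cH(T)=0$. On $(S,T)$ we have $\zeta+\eps\zeta'=0$, and the terms with $K'$ in \eqref{eq:inner} cancel. Integration by parts gives
\[
K(S)+\frac1\eps\int_S^T\zeta\cH\d t+\int_\eps^SD\d t\le\frac2\eps\int_{\eps/2}^\eps(K+\cH)\d t-2\big(K(\eps)-K(\eps/2)\big).
\]
By Fubini's theorem and \eqref{eq:layer}, this is \eqref{eq:main}.

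If $T=\infty$, we use $\zeta\theta_n$, where $\theta_n$ decreases affinely from $1$ to $0$ on $[n,n+1]$. The additional term with $\cH$ has a favorable sign. The additional term $\eps\int\zeta\theta_n'K'$ tends to $0$ as $n\to\infty$, because $\e^{-t/\eps}K'$ is integrable. Indeed, integration by parts and Young's inequality give
\[
\int_0^\infty\e^{-t/\eps}\|u'\|^2\d t\le2\eps\|u_{1\eps}\|^2+4\eps^2\int_0^\infty\e^{-t/\eps}\|u''\|^2\d t<\infty .
\]
So \eqref{eq:main} holds in this case too.

We now integrate \eqref{eq:main} over $S\in(a,b)$, where $\eps\le a<b\le T$ and $b<\infty$. At a time $t\in(a,b)$, the function $L$ receives the weight $\int_0^{t-a}k_\eps$. This weight exceeds $1/4$ if $t\ge a+\eps$, and it tends to $1$ uniformly on $t\ge a+\delta$ for each $\delta>0$. Taking $a=\eps$, and using $\int_0^{2\eps}L\le\e^2I_\eps(u)\le C\eps$, we find $\int_0^b\phi(u)\le C(b+\eps)$. With \eqref{eq:G}--\eqref{eq:F}, it follows that for finite $S\le T$ and small $\eps$
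\begin{equation}\label{eq:bounds}
\begin{split}
&\|u_\eps\|_{W^{1,\infty}(0,S;H)\cap L^2(0,S;X)\cap L^r(Q_S)}+\|u_\eps'\|_{L^p(Q_S)}\\
&\qquad+\|\xi_\eps\|_{L^{p'}(Q_S)}+\sqrt\eps\,\|u_\eps''\|_{L^2(Q_S)}\le C(S).
\end{split}
\end{equation}
Moreover, for all finite $0\le a<b\le T$,
\begin{equation}\label{eq:avg}
\limsup_{\eps\to0}\int_a^b\Big(\frac12\|u_\eps'\|^2+\phi(u_\eps)+\int_0^t\la\xi_\eps,u_\eps'\ra\d s\Big)\d t\le(b-a)E_0 .
\end{equation}
For $a>0$, integrate \eqref{eq:main} over $(a-\delta,b)$ and let $\eps\to0$ and then $\delta\to0$. The case $a=0$ follows, since the interval $(0,\delta)$ contributes at most $C(\delta+\eps)$.

\section{The causal limit}\label{sec:causal}

We prove Theorem \ref{thm:main}.ii-iii, using Theorem \ref{thm:energy}.

\subsubsection*{Passage to the limit}
By \eqref{eq:bounds}, the Aubin-Lions lemma, and a diagonal argument, a subsequence converges as stated in ii), and also almost everywhere. In particular $u(0)=u_0$. As $f(u_\eps)$ is bounded in $L^{r'}(Q_S)$, it converges to $f(u)$ in $L^1(Q_S)$.

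Let $\varphi$ be a test function for \eqref{eq:weak}. Let $\chi$ be smooth, vanishing near $0$ and equal to $1$ on $[1,\infty)$. Since $\chi(t/\eps)\varphi\in\mathcal D$, equation \eqref{eq:EL} gives
\[
|\mathcal A(\varphi)|\le C\int_0^\eps\big(\|u_\eps''\|+\|\xi_\eps\|_{L^1}+\|\nabla u_\eps\|+\|f(u_\eps)\|_{L^1}\big)\d t .
\]
The right side tends to $0$ by H\"older's inequality, \eqref{eq:layer}, and \eqref{eq:bounds}. The terms in $\mathcal A(\varphi)$ that carry a factor $\eps$ vanish in the limit by \eqref{eq:bounds}, and
\[
\int_0^T\la u_\eps'',\varphi\ra\d t=-\la u_{1\eps},\varphi(0)\ra-\int_0^T\la u_\eps',\varphi'\ra\d t .
\]
Hence \eqref{eq:weak} holds.

In \eqref{eq:avg} we write $\xi_\eps u_\eps'=G(u_\eps')+G^*(\xi_\eps)$. All terms are then lower semicontinuous along our subsequence. As $a$ and $b$ are arbitrary, \eqref{eq:EDI} holds for almost every $t$. In particular $u\in L^\infty(0,S;X\cap L^r(\Omega))$, so $(u,\xi)$ is a finite-energy pair. Weak continuity and lower semicontinuity extend \eqref{eq:EDI} to every $t$. This proves ii).

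\subsubsection*{Identification of the nonlinearity}
Assume (A) or (B). Since $\xi u'\le G(u')+G^*(\xi)$, inequality \eqref{eq:EDI} implies \eqref{eq:ineq}. Theorem \ref{thm:energy} gives continuity and \eqref{eq:EI}. Subtracting \eqref{eq:EI} from \eqref{eq:EDI}, we get
\[
\int_{Q_t}\big(G(u')+G^*(\xi)-\xi u'\big)\le0 .
\]
The integrand is nonnegative, so it vanishes. This means that $\xi\in\partial G(u')$ a.e.

\subsubsection*{Strong convergence}
Take $(a,b)=(0,S)$ in \eqref{eq:avg}. By \eqref{eq:EI}, the right side equals the integral on the left evaluated at $(u,\xi)$. Since each term is lower semicontinuous, each term converges. Thus the $L^2(Q_S)$ norms of $u_\eps'$ and $\nabla u_\eps$ converge, and iii) follows. \qed

\section{The energy identity in three dimensions}\label{sec:disp}

It remains to prove Theorem \ref{thm:energy} under (B). If $\Omega$ is a box, odd reflection of $u$ and $\xi$ across the faces produces a finite-energy pair on a torus, and \eqref{eq:ineq} is preserved. So let $\Omega=\T^3$. Condition (A) covers the cases $p\ge8/3$ and $r\le4$, so we assume
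\[
2\le p<8/3,\qquad4<r\le6 .
\]
Fix $S<T$. Constants may depend on $S$ and on $(u,\xi)$. We write $L^aL^b$ for $L^a_tL^b_x$, and use dyadic $\lambda,\mu\ge1$. The operator $P_{\le\lambda}$ is the usual smooth radial Fourier cutoff, with symbol $1$ for $|k|\le\lambda$ and $0$ for $|k|\ge2\lambda$. We set $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$.

\subsection{Integrability of the gradient}

\begin{lemma}\label{lem:grad}
We have $\nabla u\in L^p(Q_S)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:mult} with $m=6$ gives $u\in L^{3p}(Q_S)$, and so $f(u)\in L^{3p/5}(Q_S)$. Extend $u$ and $\xi$ evenly and $2S$-periodically in time. On the resulting torus $\T^4$,
\[
(1-\Delta_{t,x})u=-f(u)+\big[u-\xi-2\partial_t(u')+2u'(0)\delta_{t=0}-2u'(S)\delta_{t=S}\big].
\]
Since $p\le8/3$, the space $W^{1,p'}(\T^4)$ embeds in $L^p(\T^4)$ and has traces in $L^2(\T^3)$. Hence the bracket lies in $W^{-1,p}(\T^4)$. Elliptic regularity gives $u=y+z$ with $y\in W^{1,p}(\T^4)$ and $z\in W^{2,3p/5}(\T^4)$.

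Regard these functions as periodic on $\R^4$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator and $\varrho_\delta$ a standard mollifier. Almost everywhere and for all $\delta>0$,
\begin{align*}
|\nabla u|&\le|\nabla\varrho_\delta*u|+|\nabla y-\varrho_\delta*\nabla y|+|\nabla z-\varrho_\delta*\nabla z|\\
&\le C\big(\delta^{-1}\mathcal Mu+\mathcal M\nabla y+\delta\,\mathcal M\nabla_{t,x}^2z\big).
\end{align*}
Optimizing in $\delta$ at each point, as in \cite{MS}, we find
\[
|\nabla u|\le C\mathcal M\nabla y+C\big(\mathcal Mu\,\mathcal M\nabla^2_{t,x}z\big)^{1/2}.
\]
The right side is in $L^p(\T^4)$, because $3p/5>1$ and $\frac12\big(\frac1{3p}+\frac5{3p}\big)=\frac1p$.
\end{proof}

\subsection{A Strichartz estimate for damped waves}

The idea is to add an artificial linear damping $av$ to both sides of the equation, and to choose $a$ according to the level set that is being estimated.

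\begin{lemma}\label{lem:str}
There are $q\in(3,4)$ and $C>0$, depending only on $p$ and the torus, with the following property. Let $I=[t_0,t_1]$ have length at most $1$. Let $v\in C(I;L^2(\T^3;\mathbb C))$ have spatial frequencies in $\lambda/2\le|k|\le2\lambda$ and solve $v'+\ii|\nabla|v=h_0+h_1+h_2$. Then, with all norms taken on $I\times\T^3$,
\begin{equation}\label{eq:str}
\begin{split}
\lambda^{\frac1q-\frac32}\|v\|_{L^qL^\infty}\le C\big(&\|v(t_0)\|+\|v\|_{L^p}+\|h_0\|_{L^{p'}}\\
&+\|h_1\|_{L^1L^2}+\lambda^{5/4}\|h_2\|_{L^{4/3}L^1}\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Scaling.} We may assume that $t_0=0$ and that the sum in parentheses equals $1$. Replace $v$ by $\lambda^{-3/2}v(\cdot/\lambda)$ and $h_j$ by $\lambda^{-5/2}h_j(\cdot/\lambda)$, dilating both time and space. Now $v$ has frequencies in $[1/2,2]$ and lives on $\lambda\T^3$, for a time at most $\lambda$. With $\Lambda=\lambda^{4/p-3/2}\ge1$ we have
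\[
\|v\|_{L^p}\le\Lambda,\qquad\|h_0\|_{L^{p'}}\le\Lambda^{-1},\qquad\|v(0)\|+\|h_1\|_{L^1L^2}+\|h_2\|_{L^{4/3}L^1}\le1.
\]
We must show that $V(t)=\|v(t)\|_{L^\infty}$ satisfies $\|V\|_{L^q}\le C$.

\emph{Kernel bounds.} Let $W(t)=\e^{-\ii t|\nabla|}\kappa(|\nabla|)$, where $\kappa\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$. By stationary phase, the kernel of $W(t)$ on $\R^3$ is bounded by $C_N(1+|t|)^{-1}(1+||x|-|t||)^{-N}$ for every $N$. Its periodization $\Gamma_t$ therefore satisfies
\begin{equation}\label{eq:ker}
\|\Gamma_t\|_{L^\infty}\le C(1+|t|)^{-1},\qquad\|\Gamma_t\|_{L^1}\le C(1+|t|)\qquad\text{for }|t|\le\lambda .
\end{equation}
The same holds with $\kappa^2$ in place of $\kappa$. The $TT^*$ argument and Young's inequality then give the usual Strichartz estimate on $[0,\lambda]$,
\begin{equation}\label{eq:hom}
\|W(t)w\|_{L^{q_0}L^\infty}\le C(q_0)\|w\|\qquad\text{for }2<q_0\le\infty .
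\end{equation}

For $0<a\le1$ define
\[
\cT_ah(t)=\int_0^t\e^{-a(t-s)}W(t-s)h(s)\d s .
\]
By the Cauchy-Schwarz inequality, $\|\cT_ah(t)\|_{L^\infty}^2\le a^{-1}\int_0^t\|W(t-s)h(s)\|_{L^\infty}^2\d s$. Minkowski's inequality and \eqref{eq:hom} yield
\begin{equation}\label{eq:S1}
\|\cT_ah\|_{L^{q_0}L^\infty}\le Ca^{-1/2}\|h\|_{L^2}.
\end{equation}
By \eqref{eq:ker}, $\|\Gamma_t\|_{L^\sigma}^\sigma\le C(1+|t|)^{2-\sigma}$. So H\"older's inequality gives
\begin{equation}\label{eq:S2}
\|\cT_ah\|_{L^\infty L^\infty}\le Ca^{1-3/\sigma}\|h\|_{L^{\sigma'}}\qquad\text{for }1\le\sigma<3 .
\end{equation}

Put $\gamma=3/p-1>0$. We interpolate \eqref{eq:S1} with \eqref{eq:S2} by the Riesz-Thorin theorem for $L^\infty_x$-valued functions, once with $\sigma\in(p,3)$ and once with $\sigma=1$. The result is
\begin{equation}\label{eq:S3}
\|\cT_ah\|_{L^{q_1}L^\infty}\le Ca^{-\gamma}\|h\|_{L^{p'}},\qquad\|a\cT_ah\|_{L^{q_2}L^\infty}\le Ca^{\gamma}\|h\|_{L^p}.
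\end{equation}
Here $q_2=q_0p/2$ and $q_1=q_0/(1-\vartheta)$, where $1/p=(1-\vartheta)/2+\vartheta/\sigma$. As $q_0\downarrow2$ and $\sigma\uparrow3$, we have $q_1\to p/(3-p)$ and $q_2\to p$. Since $p<8/3$, we can fix $q_0$ and $\sigma$ so that
\[
q_*:=\max\{3,\ q_1/2,\ 3q_2/2\}<4 .
\]

\emph{Level sets.} For each $a\in(0,1]$, Duhamel's formula for $\partial_t+\ii|\nabla|+a$ gives
\[
v=\cT_ah_0+a\cT_av+z_a,\qquad z_a=\e^{-at}W(t)v(0)+\cT_a(h_1+h_2).
\]
The function $z_a$ is bounded in $L^3L^\infty\cap L^\infty L^\infty$, uniformly in $a$. For $v(0)$ and $h_1$ this follows from \eqref{eq:hom}. For $h_2$ it follows from \eqref{eq:ker} and Young's inequality in time, because $(1+|t|)^{-1}\in L^{12/7}\cap L^4$. Choosing $a^\gamma=\Lambda^{-1}$ and using \eqref{eq:S2} with $\sigma=p$ and $\sigma=p'$, we get $V\le C$.

Now let $0<y\le1$. If $y^{-1/2}\le\Lambda$, choose $a^\gamma=y^{-1/2}\Lambda^{-1}$. By \eqref{eq:S3},
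\[
\|\cT_ah_0\|_{L^{q_1}L^\infty}\le Cy^{1/2},\qquad\|a\cT_av\|_{L^{q_2}L^\infty}\le Cy^{-1/2},
\]
and Chebyshev's inequality gives
\[
|\{V>3y\}|\le C\big(y^{-q_1/2}+y^{-3q_2/2}+y^{-3}\big)\le Cy^{-q_*}.
\]
If $y^{-1/2}>\Lambda$, Bernstein's inequality gives $\|V\|_{L^p}\le C\Lambda\le Cy^{-1/2}$. So $|\{V>3y\}|\le Cy^{-3p/2}\le Cy^{-q_*}$ in this case too. Since $V\le C$, the claim follows for any $q\in(q_*,4)$.
\end{proof}

\subsection{Local balance laws}

Set
\[
e=\tfrac12(|u'|^2+|\nabla u|^2)+F(u),\qquad\ell=\tfrac12(|\nabla u|^2-|u'|^2)+F(u).
\]
Formal multiplication of the equation by $u'$, $\partial_ju$, and $u$ gives
\begin{equation}\label{eq:laws}
\begin{aligned}
\partial_te&=\Div(u'\nabla u)-\xi u',\\
\partial_t(u'\partial_ju)&=\Div(\partial_ju\nabla u)-\partial_j\ell-\xi\partial_ju,\\
\partial_t(uu')&=\Div(u\nabla u)+|u'|^2-|\nabla u|^2-uf(u)-\xi u .
\end{aligned}
\end{equation}
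All terms make sense by Lemma \ref{lem:grad}. We call a compact interval $J\subset[0,S]$ \emph{regular} if \eqref{eq:laws} holds when tested with any Lipschitz function of $(t,x)$ and integrated between any two times of $J$, with the corresponding boundary terms. The union of two adjacent regular intervals is regular. We write $U_\lambda=P_\lambda u$.

\begin{lemma}\label{lem:reg}
If $r<6$, then $[0,S]$ is regular. If $r=6$, there is $\delta_0>0$ such that a compact interval $J\subset[0,S]$ is regular whenever
\[
\limsup_{\lambda\to\infty}\lambda^{-1/2}\|U_\lambda\|_{L^\infty(J\times\T^3)}<\delta_0 .
\]
\end{lemma}

\begin{proof}
Write $|f'(s)|\le\omega s^4+C_\omega$ with $\omega\le C$. If $r<6$, we may take $\omega$ as small as we like. For a dyadic $\lambda_0\ge\max\{2,C_\omega\}$ put
\[
\eta=\sup_{\lambda\ge\lambda_0}\lambda^{-1/2}\|U_\lambda\|_{L^\infty(J\times\T^3)},\qquad\delta=\omega\,\eta^{3(4-q)/4}.
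\]
Bernstein's inequality gives $\eta\le C$, so that $\omega\eta^{4-q}\le C\delta$. It suffices to show that $J$ is regular if $\delta$ is below a threshold independent of $\omega$, $\lambda_0$, and $J$. The constants $C$ below do not depend on these three. After subdividing $J$, we may assume $|J|\le1/\lambda_0$.

\emph{Step 1: the nonlinear term.} Let $v_\lambda=U_\lambda'-\ii|\nabla|U_\lambda$, so that
\[
v_\lambda'+\ii|\nabla|v_\lambda=-P_\lambda(\xi+f(u)).
\]
For an interval $I\subset J$ define
\[
Z_\lambda(I)=\lambda^{\frac1q-\frac32}\|v_\lambda\|_{L^q(I;L^\infty)},\qquad R_\lambda(I)=\lambda^{-\frac14}\|U_\lambda\|_{L^4(I;L^\infty)}.
\]
As $u$ is real, $\|U_\mu'\|_{L^\infty}+\mu\|U_\mu\|_{L^\infty}\le C\|v_\mu\|_{L^\infty}$ for $\mu\ge2$. With the definition of $\eta$, Bernstein's inequality, and $|J|\le1/\lambda_0$, we obtain
\begin{equation}\label{eq:R}
R_\mu^4\le C\eta^{4-q}Z_\mu^q\quad\text{if }\mu\ge\lambda_0,\qquad R_\mu\le C\quad\text{if }\mu<\lambda_0 .
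\end{equation}

Let $w=P_{\le\lambda}u$ and $z=u-w$. We can split $f(u)=f(w)+g_1+g_2$ with
\[
|g_1|\le C(C_\omega+\omega w^4)|z|,\qquad|g_2|\le C\omega|z|^5 .
\]
We have $\|\nabla w\|+\lambda\|z\|\le C$ and $\|w\|_{L^4L^\infty}\le\sum_{\mu\le\lambda}\mu^{1/4}R_\mu$. Moreover,
\[
\|U_\mu\|_{L^{20/3}L^5}\le\|U_\mu\|_{L^4L^\infty}^{3/5}\|U_\mu\|_{L^\infty L^2}^{2/5}\le C\mu^{-1/4}R_\mu^{3/5}.
\]
Hence, on $I$,
\begin{equation}\label{eq:N}
\lambda^{-1}\|\nabla f(w)\|_{L^1L^2}+\|g_1\|_{L^1L^2}+\lambda^{5/4}\|g_2\|_{L^{4/3}L^1}\le CN_\lambda(I),
\end{equation}
where
\[
N_\lambda=\frac{C_\omega}\lambda+\omega\bigg(\sum_{\mu\le\lambda}\Big(\frac\mu\lambda\Big)^{\frac14}R_\mu\bigg)^4+\omega\bigg(\sum_{\mu>\lambda}\Big(\frac\lambda\mu\Big)^{\frac14}R_\mu^{\frac35}\bigg)^5 .
\]
For $\lambda\ge\lambda_0$ we apply Lemma \ref{lem:str} with $h_0=-P_\lambda\xi$, $h_1=-P_\lambda(f(w)+g_1)$, and $h_2=-P_\lambda g_2$. This gives
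\begin{equation}\label{eq:Z}
Z_\lambda(I)\le C\big(\|v_\lambda(\min I)\|+\|v_\lambda\|_{L^p(Q_S)}+\|P_\lambda\xi\|_{L^{p'}(Q_S)}+N_\lambda(I)\big).
\end{equation}
By Lemma \ref{lem:grad}, the first three terms are uniformly bounded, and they tend to $0$ as $\lambda\to\infty$ for fixed $I$.

\emph{Step 2: induction on the time scale.} For $M\ge1$ let
\[
\Sigma(M)=\sup\big\{Z_\lambda(I):\ \lambda\ge\lambda_0,\ I\subset J,\ |I|\le M/\lambda\big\}.
\]
Bernstein's inequality gives $\Sigma(1)\le C$, and splitting intervals gives $\Sigma(2M)\le2\Sigma(M)$. Let $\lambda\ge\lambda_0$ and $|I|\le M/\lambda$. If $\lambda_0\le\mu\le\lambda$, then $Z_\mu(I)\le\Sigma(M)$. If $\mu>\lambda$, we cut $I$ into $\mu/\lambda$ equal pieces and obtain $Z_\mu(I)^q\le(\mu/\lambda)\Sigma(M)^q$. By \eqref{eq:R}, the last sum in $N_\lambda$ then converges like $\sum_{\mu>\lambda}(\lambda/\mu)^{1/4-3/20}$, and
\[
N_\lambda(I)\le C+C\delta\big(\Sigma(M)^q+\Sigma(M)^{3q/4}\big).
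\]
So \eqref{eq:Z} yields
\[
\Sigma(M)\le C_1\big(1+\delta\Sigma(M)^q\big)
\]
for a constant $C_1\ge\Sigma(1)$ independent of $M$. Assume $\delta(4C_1)^q\le1$. If $\Sigma(M)\le2C_1$, then $\Sigma(2M)\le4C_1$, and the last display improves this to $\Sigma(2M)\le2C_1$. By induction, $Z_\lambda(J)\le2C_1$ for all $\lambda\ge\lambda_0$.

\emph{Step 3: decay at high frequency.} Let $Z_\infty=\limsup_\lambda Z_\lambda(J)\le2C_1$. By \eqref{eq:R} and \eqref{eq:Z},
\[
Z_\infty\le C\limsup_{\lambda\to\infty}N_\lambda(J)\le C\delta\big(Z_\infty^q+Z_\infty^{3q/4}\big).
\]
Since $3q/4>1$, for small $\delta$ this forces $Z_\infty=0$ and $N_\lambda(J)\to0$.

\emph{Step 4: the balance laws.} The function $w=P_{\le\lambda}u$ is smooth in $x$, of class $W^{2,1}$ in $t$, and solves
\[
w''-\Delta w+f(w)+P_{\le\lambda}\xi=\mathcal R_\lambda:=(1-P_{\le\lambda})f(w)-P_{\le\lambda}(g_1+g_2).
\]
So it satisfies \eqref{eq:laws} with $P_{\le\lambda}\xi-\mathcal R_\lambda$ in place of $\xi$. The triple $(w,w',\nabla w)$ is bounded in $L^\infty L^2$. Its norm in $L^4(J;L^\infty)$ is at most $C\lambda^{5/4}$, by Step 2 and Bernstein's inequality. Hence \eqref{eq:N} gives
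\[
\int_{J\times\T^3}|\mathcal R_\lambda|\big(|w|+|w'|+|\nabla w|\big)\le CN_\lambda(J)\to0 .
\]
Finally, $(w,w')(t)\to(u,u')(t)$ boundedly in $X\times H$ for every $t$. Also $(w,w',\nabla w)\to(u,u',\nabla u)$ in $L^p(Q_S)$ and $P_{\le\lambda}\xi\to\xi$ in $L^{p'}(Q_S)$. So all other terms converge, and $J$ is regular.
\end{proof}

\subsection{Nonconcentration in the critical case}

\begin{lemma}\label{lem:conc}
Let $r=6$ and $t_*\in(0,S]$. If $[0,t]$ is regular for all $t<t_*$, then $[0,t_*]$ is regular.
\end{lemma}

\begin{proof}
Fix $x_0\in\T^3$ and move $(t_*,x_0)$ to the origin. Below, times are negative, and times and radii are small. Note that $u^6\le C(1+F(u))$.

\emph{Outside the light cone.} Let $\mathcal E(t,\sigma)=\int_{|x|<|t|+\sigma}e(t)\d x$ for $\sigma\ge0$. We test the first law in \eqref{eq:laws} with nonincreasing Lipschitz functions of $|x|+t$, and use $|u'||\nabla u|\le e$. This gives
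\[
\mathcal E(t,\sigma)\le\mathcal E(s,\sigma)+\int_s^t\!\!\int_{\T^3}|\xi u'|\qquad\text{for }s<t<0 .
\]
Hence $\mathcal E(t,0)$ has a limit $\mathcal E_0$ as $t\uparrow0$. Letting $t\uparrow0$, then $\sigma\downarrow0$, then $s\uparrow0$, we find $\lim_{\sigma\downarrow0}\limsup_{t\uparrow0}\mathcal E(t,\sigma)\le\mathcal E_0$. Therefore
\begin{equation}\label{eq:out}
\lim_{\sigma\downarrow0}\,\limsup_{t\uparrow0}\int_{|t|<|x|<\sigma}(e+u^6)\d x=0 .
\end{equation}
In particular,
\[
b_R:=\sup_{-R\le t<0}\int_{|t|<|x|<2R}(e+u^6)\d x\to0\qquad\text{as }R\to0.
\]
By H\"older's inequality, $\int_{|t|<|x|<2R}u^2\le CR^2b_R^{1/3}$ for $-R\le t<0$.

\emph{Inside the light cone.} Set $\Theta=tu'+x\cdot\nabla u+u$ and $\Pi=te+u'(x\cdot\nabla u+u)$. The three laws \eqref{eq:laws} combine to the dilation identity
\[
\partial_t\Pi=\Div(\Theta\nabla u-\ell x)+4F(u)-uf(u)-\xi\Theta .
\]
Let $0\le\chi\le1$ equal $1$ on $|x|\le R$ and $0$ on $|x|\ge2R$, with $|\nabla\chi|\le C/R$. Put $Y(t)=\int\chi\Pi\d x$. For $-R\le t<0$, the support of $\nabla\chi$ lies outside the cone, so
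\[
\int|\nabla\chi|\,|\Theta\nabla u-\ell x|\d x\le C\big(b_R+b_R^{2/3}\big).
\]
By (B), $\int\chi(4F(u)-uf(u))\d x\le CR^3$. By Lemma \ref{lem:grad} and $u\in L^\infty L^6$,
\[
\int_{-R}^0\!\int\chi|\xi\Theta|\le C\big(R+R^{4/p-1/2}\big)\|\xi\|_{L^{p'}((-R,0)\times\T^3)}=o(R),
\]
because $p\le8/3$. Thus $Y(t)-Y(-R)\le o(R)$ as $R\to0$, uniformly in $t$. Splitting the integral at $|x|=|t|$ shows that $|Y(t)|\le C|t|+CR(b_R+b_R^{2/3})$. Letting $t\uparrow0$, we obtain $-Y(-R)\le o(R)$.

At time $-R$, Young's inequality gives
\[
-\frac{Y(-R)}R\ge\int\chi F(u)+\frac12\int\chi\Big(|\nabla u|^2-\frac{(x\cdot\nabla u+u)^2}{R^2}\Big).
\]
Integration by parts yields
\begin{align*}
\int\chi(x\cdot\nabla u+u)^2&=\int\chi\big((x\cdot\nabla u)^2-2u^2\big)-\int u^2\,x\cdot\nabla\chi\\
&\le R^2\int\chi|\nabla u|^2+o(R^2).
\end{align*}
Hence $\int_{|x|<R}F(u(-R))\d x\to0$ as $R\to0$. Together with \eqref{eq:out}, this proves
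\[
\lim_{\sigma\downarrow0}\,\limsup_{t\uparrow0}\int_{|x|<\sigma}u^6\d x=0 .
\]

\emph{Conclusion.} We return to the original coordinates. Let $b>0$. By compactness of $\T^3$, there are $\sigma>0$ and $t_1<t_*$ such that $u(t)$ has $L^6$ norm at most $b$ on every ball of radius $\sigma$, for all $t\in[t_1,t_*)$. The kernel of $P_\lambda$ has $L^{6/5}$ norm at most $C\lambda^{1/2}$, and $o(\lambda^{1/2})$ outside the ball of radius $\sigma$. Therefore
\[
\limsup_{\lambda\to\infty}\lambda^{-1/2}\|U_\lambda\|_{L^\infty([t_1,t_*]\times\T^3)}\le Cb .
\]
For small $b$, Lemma \ref{lem:reg} shows that $[t_1,t_*]$ is regular, and so is $[0,t_*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy} under {\rm(B)}]
We first note that if $t_n\to t$ and $\limsup E(t_n)\le E(t)$, then $(u,u')(t_n)\to(u,u')(t)$ in $X\times H$. This follows from weak continuity and the lower semicontinuity of each of the three terms of $E$. On a regular interval $[0,t]$, testing the first law in \eqref{eq:laws} with $1$ gives \eqref{eq:EI}. Then $E$ is continuous there, and so is $(u,u')$. It thus suffices to show that $[0,S]$ is regular.

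For $r<6$ this is Lemma \ref{lem:reg}. For $r=6$, let $t_*$ be the supremum of all $t\in[0,S]$ such that $[0,t]$ is regular. The interval $[0,t_*]$ is regular, trivially if $t_*=0$ and by Lemma \ref{lem:conc} otherwise. Suppose that $t_*<S$. From \eqref{eq:EI} at $t_*$ and \eqref{eq:ineq} we get $\limsup_{t\downarrow t_*}E(t)\le E(t_*)$. Hence $u(t)\to u(t_*)$ in $X$ as $t\downarrow t_*$. By Bernstein's inequality,
\[
\lambda^{-1/2}\|U_\lambda(t)\|_{L^\infty}\le C\|u(t)-u(t_*)\|_X+C\|P_\lambda u(t_*)\|_X ,
\]
and the last term tends to $0$ as $\lambda\to\infty$. So Lemma \ref{lem:reg} applies on $[t_*,t]$ for some $t>t_*$. This contradicts the definition of $t_*$.
\end{proof}

\end{document}
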